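\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\mS}{\mathbf S}
\newcommand{\mT}{\mathbf T}
\newcommand{\mI}{\mathbf I}
\newcommand{\mQ}{\mathbf Q}
\newcommand{\mH}{\mathbf H}
\newcommand{\mG}{\mathbf G}
\newcommand{\mF}{\mathbf F}
\newcommand{\pA}{{\mathrm A}}
\newcommand{\pB}{{\mathrm B}}
\newcommand{\pC}{{\mathrm C}}
\newcommand{\rl}{{\mathrm R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mom}[1]{\langle #1\rangle}

\title{Capacity of the MIMO Gaussian Two-Pair Two-Way Relay Channel to Within 8 Bits per Relay Antenna}
\author{Claude}
\date{Autonomous unpublished manuscript}

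\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian two-pair two-way relay channel (TWRC) with multiple antennas at every node. We determine its capacity region to within $8N$ bits per user, where $N$ is the number of relay antennas. The result holds for all channel matrices, powers and numbers of user antennas, whether or not the users adapt their signals to what they receive. The outer bound is a log-determinant region in which the harmonic mean of two covariance matrices measures how far the signals of a pair can be aligned. The scheme uses Gaussian signals conditioned on random lattice cosets, and a relay that separates the two pairs without decoding anything. We also show that two pairs is the limit for results of this kind. With three pairs of non-adaptive single-antenna users and a two-antenna relay, the degrees of freedom drop at every rational value of a channel parameter, and no log-determinant formula approximates the capacity to within a constant.
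\end{abstract}

\section{Introduction}

In two-way relaying, two users trade messages through a relay, and each removes its own contribution from what the relay sends back. With physical-layer network coding \cite{Zhang}, the relay forwards a function of the two messages without decoding either. For single-antenna nodes, this comes within $\frac12$ bit of the capacity of the Gaussian two-way relay channel (TWRC) \cite{Nam}. For one pair with multiple antennas, noisy network coding gives a gap that does not depend on the channel matrices \cite{Lim}.

When two pairs share the relay, each user must also cope with messages that it neither knows nor wants. For single-antenna nodes, Sezgin \emph{et al.} found the capacity region to within $\frac32$ bits per user \cite{Sezgin}, and Yuan, Xin, Liew and Li reduced the gap to $\frac12$ bit \cite{Yuan}. Both proofs order the signals by strength, so that the relay can decode layer by layer and the downlink is degraded.

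Multiple-input multiple-output (MIMO) channels have no such order, and much less is known about them; see the survey \cite{Wang}. The two-pair MIMO TWRC has been analyzed through principal angles \cite{Xin}, and its degrees-of-freedom (DoF) region is known for generic matrices \cite{Liu}. A DoF result fixes the matrices and lets the power grow. It gives no guarantee at a given power when signal spaces are nearly aligned or gains have different orders of magnitude. An approximation that is uniform over all matrices exists for the two-user MIMO interference channel \cite{KV}. We know of none for the two-pair MIMO TWRC, even with single-antenna users and two relay antennas. Its downlink is a close relative of the compound MIMO broadcast channel, which has also been studied mainly through DoF \cite{WSK,Gou}.

This paper determines the capacity region of every two-pair MIMO TWRC to within $8N$ bits per user, where $N$ is the number of relay antennas. No channels are excluded. As in \cite{Sezgin,Yuan}, each user sends one layer aligned with its partner and one private layer. The other ingredients are as follows.
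\begin{enumerate}[(i)]
\item The outer bound has one auxiliary rate per pair, namely the rate at which the two signals overlap. A genie whose noise covariance is a harmonic mean limits this overlap. A dependence-balance argument in the spirit of \cite{HW} makes the bound valid for adaptive users.
\item Every user signal is Gaussian conditioned on cosets of random lattices. We use the fact that sums of such signals have little more entropy than one summand.
\item To serve one pair, the relay subtracts from its observation an \emph{independent sample} of the other pair's layers, and compresses the result. This hides the interfering messages, so that almost no rate is spent on describing them.
\item The relay's signal for one pair is conditioned on lattice cosets at the receivers of the other pair. This dual construction achieves a polytope of the same form as on the uplink.
\end{enumerate}
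Gaussian inputs on a dithered lattice coset appear in \cite{CDL}, and designing a code by conditioning on random hash values is the method of \cite{OSRB}. Our users decode as in \cite{Lim}.

We then prove that the result cannot be extended to three pairs, because the DoF then depend on the arithmetic of the channel coefficients. Such dependence was found for interference channels in \cite{EO,Motahari}, and recently for distributed linear computation in \cite{Sun}. Here it occurs although all users transmit to one multi-antenna receiver.

Section II gives the model and the outer bound, and Section III the transceiver. Section IV states the two theorems, which are proved in Sections V and VI. Section VII concludes.

\section{System Model}

\subsection{Channel Model}

Users 1 and 2 form pair A, and users 3 and 4 form pair B. The partner of user $i$ is $\bar i$. The relay has $N$ antennas, and the users have any numbers of antennas. At time $t=1,\dots,n$,
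\begin{equation}
y_\rl^{(t)}=\sum_{i=1}^4\mH_i x_i^{(t)}+z_\rl^{(t)},\qquad
y_i^{(t)}=\mG_i x_\rl^{(t)}+z_i^{(t)} .
\end{equation}
The real matrices $\mH_i,\mG_i$ are arbitrary and known to all nodes. All noise entries are independent standard Gaussians. A complex channel is the special case with twice as many real antennas. A symbol without a time index denotes the whole sequence, and matrices act on sequences one time instant at a time.

User $i$ has a uniform message $m_i$ of rate $R_i$, and must decode $m_{\bar i}$ from $(m_i,y_i)$. The messages are independent, and we write $m_\pA=(m_1,m_2)$ and $m_\pB=(m_3,m_4)$. For a random sequence $a$ of length $n$, let
\[
\mom{a}=\frac1n\sum_t \mathrm E\big[a^{(t)}a^{(t)\top}\big].
\]
The power constraints are $\operatorname{tr}\mom{x_i}\le P_i$ and $\operatorname{tr}\mom{x_\rl}\le P_\rl$. The capacity region is the closure of the set of rate tuples attainable with vanishing error probability.

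We consider two classes of codes. In a \emph{block code}, as in \cite{Yuan}, $x_i$ is a function of $m_i$, and the relay sends a function of $y_\rl$ in the next block. In an \emph{adaptive code}, each node's input at time $t$ is a function of its own message, if any, and of its outputs before time $t$. Pipelining turns block codes into adaptive codes with negligible rate loss. We prove the outer bound for adaptive codes and the inner bound with block codes.

Logarithms have base 2. We often use
\begin{equation}\label{maxent}
h(a)\le\sum_t h(a^{(t)})\le\frac n2\log\det(2\pi e\mom a),\qquad
\Big\langle\sum_{j=1}^p a_j\Big\rangle\preceq p\sum_{j=1}^p\mom{a_j},
\end{equation}
where $\preceq$ is the positive semidefinite order.

\subsection{Outer Bound of the Capacity Region}

Given $N\times N$ matrices $\mS_1,\dots,\mS_4\succeq\mI$, define
\[
\mS_0=\mathbf 0,\qquad \mS_\pA=2(\mS_1^{-1}+\mS_2^{-1})^{-1},\qquad \mS_{12}=\mS_1+\mS_2,
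\]
and define $\mS_\pB,\mS_{34}$ from $\mS_3,\mS_4$ in the same way. The harmonic mean $\mS_\pA=2\mS_1\mS_{12}^{-1}\mS_2$ satisfies
\begin{equation}\label{harm}
\mI\preceq\mS_\pA\preceq2\mS_i\quad(i=1,2),\qquad
\det\mS_\pA\,\det(\mS_{12}/2)=\det\mS_1\det\mS_2 .
\end{equation}
Given rates $R_1,\dots,R_4$ and auxiliary rates $R_\pA,R_\pB$, define
\[
R_0=0,\qquad R_{12}=R_1+R_2-R_\pA,\qquad R_{34}=R_3+R_4-R_\pB .
\]
Let $\cP(\mS_1,\dots,\mS_4)$ be the set of $(R_1,\dots,R_4)$ for which there are $R_\pA\in[0,\min(R_1,R_2)]$ and $R_\pB\in[0,\min(R_3,R_4)]$ such that
\begin{equation}\label{poly}
R_\alpha+R_\beta\le\tfrac12\log\det(\mS_\alpha+\mS_\beta)+2N
\end{equation}
for all $\alpha\in\{0,\pA,1,2,12\}$ and $\beta\in\{0,\pB,3,4,34\}$, except $(\alpha,\beta)=(0,0)$ and $(12,34)$.

Informally, $\mS_\pA$ is the intersection of the signal spaces of pair A at the resolution of the noise, and $\mS_{12}$ is their sum. The pair overlaps at rate $R_\pA$, so it occupies rate $R_{12}$. The case $(12,34)$ is absent because every user knows one of the four signals.

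\begin{proposition}\label{outer}
If $(R_1,\dots,R_4)$ is achievable with adaptive codes, then there are $\mQ_i\succeq0$ and $\mQ_\rl\succeq0$, with $\operatorname{tr}\mQ_i\le P_i$ and $\operatorname{tr}\mQ_\rl\le P_\rl$, such that
\begin{subequations}\label{ob}
\begin{align}
(R_1,R_2,R_3,R_4)&\in\cP(\mS_1,\dots,\mS_4),& \mS_i&=\mI+\mH_i\mQ_i\mH_i^\top,\label{obu}\\
(R_2,R_1,R_4,R_3)&\in\cP(\mT_1,\dots,\mT_4),& \mT_i&=\mI+\mQ_\rl^{1/2}\mG_i^\top\mG_i\mQ_\rl^{1/2}.\label{obd}
\end{align}
\end{subequations}
\end{proposition}

The proof is in Appendix A. The inequalities with $\alpha\in\{0,1,2\}$ and $\beta\in\{0,3,4\}$ are, up to a constant, the matrix versions of the outer bound of \cite{Yuan}. Remark \ref{dof} below shows that they are not enough for MIMO channels.

\section{Transceiver Design}

Fix a rate tuple and matrices $\mQ_i,\mQ_\rl$ that satisfy (\ref{ob}). We construct signal distributions over $k$ channel uses, with $k$ large. They then serve as single symbols of an outer random code.

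\subsection{Preliminaries}

There are six layers, indexed by $\cL=\{\pA,1,2,\pB,3,4\}$. With the auxiliary rates of (\ref{obu}), their uplink rates are
\[
\rho_\pA=R_\pA,\quad \rho_i=R_i-R_\pA\ \ (i=1,2),\qquad
\rho_\pB=R_\pB,\quad \rho_i=R_i-R_\pB\ \ (i=3,4).
\]
Let $r_i=R_{\bar i}$ be the rate that user $i$ receives. Define downlink layer rates $\tau_j$ in the same way from the $r_i$ and the auxiliary rates $r_\pA,r_\pB$ of (\ref{obd}). All layer rates are nonnegative. Every $\cU\subseteq\cL$ that omits at least one of $1,2,3,4$ satisfies
\begin{equation}\label{layer}
\sum_{j\in\cU}\rho_j\le\frac12\log\det\Big(\mI+\sum_{j\in\cU}\mS_j\Big)+2N,\qquad
\sum_{j\in\cU}\tau_j\le\frac12\log\det\Big(\mI+\sum_{j\in\cU}\mT_j\Big)+2N .
\end{equation}
To see this for nonempty $\cU$, apply (\ref{poly}) with $\alpha=\cU\cap\{1,2\}$ if this set is nonempty. Otherwise take $\alpha=\pA$ if $\pA\in\cU$, and $\alpha=0$ if not. Choose $\beta$ likewise.

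A \emph{Gaussian block of covariance $\mS$} consists of $k$ independent $\mathcal N(0,\mS)$ vectors, viewed as a point of $\mathbb R^{Nk}$. By Siegel's mean value theorem \cite{Siegel}, for $Nk\ge2$ and every $V>0$ there is a random lattice $\Lambda\subset\mathbb R^{Nk}$ of covolume $V$ such that
\begin{equation}\label{siegel}
\mathrm E\sum_{\lambda\in\Lambda\setminus\{0\}}f(\lambda)=\frac1V\int f
\qquad\text{for all measurable }f\ge0 .
\end{equation}
Every random lattice below has this law. We write $[a]$ for the coset of $a$ modulo the lattice of the layer in question. Entropies of cosets refer to the measure induced by Lebesgue measure on the torus, and are always conditioned on all the lattices. Thus $h([a])\le\log V$ and $h([a])\le h(a)$. Newly introduced blocks and lattices are independent of everything else unless stated otherwise.

\subsection{User-to-Relay Transmission}

For each $j\in\cL$, take a Gaussian block $g_j$ of covariance $\mS_j$ and a random lattice $\Lambda_j$ whose covolume $V_j$ is given by
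\begin{equation}\label{vol}
\log V_j=h(g_j)-k\rho_j .
\end{equation}
The variable $\theta=(\Lambda_j,[g_j])_{j\in\cL}$ is known to all nodes. Let $g_j',g_j'',g_j'''$ be further copies of $g_j$, all conditionally independent given $\theta$. Each copy lies in the coset $[g_j]$. Unconditionally, each is a Gaussian block independent of the lattices. Put
\[
s_1=g_\pA+g_1,\qquad s_2=-g_\pA'+g_2,\qquad s_3=g_\pB+g_3,\qquad s_4=-g_\pB'+g_4 .
\]
These are independent given $\theta$. User $i$ transmits
\begin{equation}\label{xi}
x_i=\tfrac1{\sqrt3}\,\mQ_i\mH_i^\top\mS_i^{-1}s_i .
\end{equation}
By (\ref{harm}), $\mom{s_i}\preceq3\mS_i$. Hence $\mom{x_i}\preceq\mQ_i\mH_i^\top\mS_i^{-1}\mH_i\mQ_i\preceq\mQ_i$, and the power constraint holds. The relay receives
\begin{equation}\label{yr}
\sqrt3\,y_\rl=\sum_{i=1}^4s_i+e,\qquad e=\sqrt3\,z_\rl-\sum_{i=1}^4\mS_i^{-1}s_i,\qquad \mom e\preceq27\,\mI .
\end{equation}
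For the last bound, note that $\mom{\mS_i^{-1}s_i}\preceq3\mI$, so each pair contributes at most $12\mI$. The two pairs and the noise are independent and have mean zero.

\subsection{Pair Separation at the Relay}

The relay compresses $y_\rl$ twice, once for each pair. The test channels are
\begin{equation}\label{test}
\hat y_\pA=\sqrt3\,y_\rl-(g_\pB''+g_3''+g_4'')+w_\pA,\qquad
\hat y_\pB=\sqrt3\,y_\rl-(g_\pA''+g_1''+g_2'')+w_\pB,
\end{equation}
where $w_\pA,w_\pB$ are Gaussian blocks of covariance $18\mI$. The quantization noise for pair A thus has the same lattice structure as the signal of pair B. It masks that signal, yet takes up almost no room beyond what pair B already occupies.

\subsection{Relay-to-User Transmission}

Let $\xi_\pA,\xi_\pB$ be Gaussian blocks of covariance $\mI$. They carry the two compression indices, and the relay transmits
\begin{equation}\label{xr}
x_\rl=\tfrac1{\sqrt2}\,\mQ_\rl^{1/2}(\xi_\pA+\xi_\pB).
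\end{equation}
For each $j\in\cL$, take a Gaussian block $\zeta_j$ of covariance $\mT_j^{-1}$ and a random lattice $\Gamma_j$ whose covolume $V_j'$ is given by
\begin{equation}\label{vol2}
\log V_j'=h(\zeta_j)+k\tau_j .
\end{equation}
Define cosets modulo $\Gamma_j$ by
\[
c_j=[\xi_\pB+\zeta_j]\quad(j=\pA,1,2),\qquad c_j=[\xi_\pA+\zeta_j]\quad(j=\pB,3,4).
\]
The variable $\eta=(\Gamma_j,c_j)_{j\in\cL}$ is known to all nodes. Given $\eta$, the signals $\xi_\pA$ and $\xi_\pB$ are independent, and each is approximately known modulo the lattices of the pair that it disturbs.

\begin{proposition}\label{inner}
A tuple $(R_1',\dots,R_4')$ is achievable with block codes if, for every pair $l$ and every user $i$ of that pair with $R_i'>0$,
\begin{equation}\label{rates}
kR_i'<\min\big\{I(s_i;\hat y_l\,|\,s_{\bar i},\theta),\ \
I(\xi_l;y_{\bar i}\,|\,\eta)-I(y_\rl;\hat y_l\,|\,s_i,s_{\bar i},\theta)\big\}.
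\end{equation}
\end{proposition}

The proof is in Appendix B.

\section{Main Results}

\begin{theorem}\label{main}
If $(R_1,\dots,R_4)$ lies in the outer bound (\ref{ob}), then the tuple with entries $\max(R_i-8N,0)$ is achievable with block codes.
\end{theorem}

In particular, adaptation gains at most $8N$ bits per user. Since the gap is linear in $N$, applying the theorem to block-diagonal matrices gives the same gap per subcarrier for frequency-selective channels. We have not optimized the constant. For single-antenna nodes with block codes, the $\frac12$ bit of \cite{Yuan} remains better.

\begin{remark}\label{dof}
Theorem \ref{main} gives the DoF region for every set of matrices, generic or not. Let all powers equal $P\to\infty$. Let $\mathcal A_i$ be the column space of $\mH_i$, and put $\mathcal A_0=\{0\}$, $\mathcal A_\pA=\mathcal A_1\cap\mathcal A_2$ and $\mathcal A_{12}=\mathcal A_1+\mathcal A_2$, and likewise for pair B. Isotropic inputs lose only a constant. With them, each $\mS_\alpha$ with $\alpha\ne0$ is within constant factors of $\mI$ plus $P$ times the projection onto $\mathcal A_\alpha$. In units of $\frac12\log P$, the right side of (\ref{poly}) becomes $\dim(\mathcal A_\alpha+\mathcal A_\beta)$. The downlink is the same with the row spaces of the $\mG_i$.

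For example, let $\mathcal A_1,\mathcal A_2,\mathcal A_3$ be three distinct planes through one line in $\mathbb R^3$. Adding the inequalities $(12,3)$ and $(\pA,3)$ gives $d_1+d_2+2d_3\le5$ for the DoF $d_i$. The bounds of scalar type allow $(d_1,d_2,d_3,d_4)=(1,1,2,0)$.
\end{remark}

The downlink half of the proof also settles the approximate capacity of the two-user compound MIMO broadcast channel with two states per user.

\begin{corollary}\label{bc}
Let a transmitter with $N$ antennas send one message of rate $R$ to receivers 1 and 2, and another of rate $R'$ to receivers 3 and 4. Even with feedback, every achievable pair satisfies $(R,R,R',R')\in\cP(\mT_1,\dots,\mT_4)$ for some admissible $\mQ_\rl$. Every such pair is achievable without feedback to within $4.3N$ bits per message.
\end{corollary}

Now add a third pair C, made of users 5 and 6. Let the users have one antenna and the relay two. Let the uplink channels $\mathbf h_1,\dots,\mathbf h_6$ be the unit vectors in $\mathbb R^2$ at angles
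\begin{equation}\label{angles}
0,\ \ \tfrac\pi2;\qquad \tfrac\pi4,\ \ \tfrac{3\pi}4;\qquad \phi,\ \ \phi+\tfrac\pi2,
\end{equation}
where $|\phi|<\pi/2$. Each user has power $P$ and hears the first relay antenna with unit gain. The relay has power $P^3$. Let $C(\phi,P)$ be the supremum of the rates that all six users can achieve together with block codes, and let
\[
d(\phi)=\limsup_{P\to\infty}\frac{C(\phi,P)}{\frac12\log P}.
\]

\begin{theorem}\label{three}
We have $d(\phi)\ge\frac12$ for almost every $\phi$, and $d(\phi)<\frac12$ whenever $\tan\phi$ is rational. Consequently, no positive semialgebraic function $F$ satisfies $C(\phi,P)=\log F(\tan\phi,P)+o(\log P)$ for every $\phi$.
\end{theorem}

A function is semialgebraic if its graph is a finite Boolean combination of polynomial inequalities. Consider any formula built, like (\ref{ob}), from finitely many log-determinants of semialgebraic matrix expressions, using rational linear combinations, minima, maxima, and optimization over covariance matrices and auxiliary rates. By the Tarski--Seidenberg theorem \cite{BCR}, it is the logarithm of a semialgebraic function. Theorem \ref{three} rules out all such formulas, even if the gap may depend on the channel matrices.

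\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}

We need two entropy estimates. The first is used on both links.

\begin{proposition}\label{coset}
Let $(a_j)_{j\in\cJ}$ and $y$ consist of $k$ independent draws from a fixed jointly Gaussian law. Suppose that $a_j\in\mathbb R^{Nk}$ and that $a_\cJ$ has a density given $y$, where $y$ may be absent. Reduce each $a_j$ modulo an independent random lattice of covolume $V_j$. Then
\[
h\big(([a_j])_{j\in\cJ}\,\big|\,y\big)\ge\min_{\cU\subseteq\cJ}\Big\{h(a_\cU|y)+\sum_{j\in\cJ\setminus\cU}\log V_j\Big\}-O(\sqrt k).
\]
\end{proposition}

\begin{IEEEproof}
The conditional density of the cosets, evaluated at $([a_j])$, is $\sum_\lambda p(a_\cJ+\lambda|y)$, where $\lambda$ runs over the product of the lattices. Group the terms by $\cU=\{j:\lambda_j=0\}$. By (\ref{siegel}), the mean of this sum over the lattices is
\[
\sum_{\cU\subseteq\cJ}p(a_\cU|y)\prod_{j\notin\cU}V_j^{-1}.
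\]
By Jensen's inequality, the entropy is therefore at least
\[
\mathrm E\min_\cU\Big\{-\log p(a_\cU|y)+\sum_{j\notin\cU}\log V_j\Big\}-|\cJ| .
\]
Each $\log p(a_\cU|y)$ has variance $O(k)$, so exchanging the mean and the minimum costs $O(\sqrt k)$.
\end{IEEEproof}

\begin{proposition}\label{small}
For every layer $j$ we have $H(g_j|\theta)\ge k\rho_j$. If a random vector $a$ lies in $\Lambda_j$ and satisfies $\mom a\preceq4\mS_j$, then $H(a|\theta)\le k(\rho_j+N)+1$.
\end{proposition}

\begin{IEEEproof}
First, $H(g_j|\theta)=h(g_j)-h([g_j])\ge k\rho_j$ by (\ref{vol}). Next, let $f$ be the density of a Gaussian block of covariance $4\mS_j$. Its entropy is $h_f=h(g_j)+kN$, and $f(0)=2^{-h_f}\exp(kN/2)$. Compare the law of $a$ given $\Lambda_j$ with the probability on $\Lambda_j$ proportional to $f$. Nonnegativity of divergence, Jensen's inequality and (\ref{siegel}) give
\begin{align*}
H(a|\Lambda_j)&\le-\mathrm E\log f(a)+\mathrm E\log\sum_{\lambda\in\Lambda_j}f(\lambda)\\
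&\le h_f+\log\big(f(0)+V_j^{-1}\big)=\log\big(\exp(kN/2)+2^{k(\rho_j+N)}\big).
\end{align*}
The second term inside the logarithm is the larger one.
\end{IEEEproof}

The construction is symmetric in the users up to signs, which do not affect the estimates. We therefore treat user 1 as a sender and then as a receiver. Put $\cJ=\{\pA,1,\pB,3,4\}$. All subsets of $\cJ$ satisfy (\ref{layer}).

\subsection{Achievability for the User-to-Relay Link}

Define
\[
\nu=(g_\pB-g_\pB',\ g_3,\ g_4),\qquad \mu=(g_\pB'',\ g_3'',\ g_4''),\qquad
\delta=(\delta_\pB,\delta_3,\delta_4)=\nu-\mu .
\]
By (\ref{yr}) and (\ref{test}),
\[
\hat y_\pA=s_1+s_2+\delta_\pB+\delta_3+\delta_4+e+w_\pA .
\]
The difference of two copies of $g_j$ lies in $\Lambda_j$, has conditional mean zero given $\theta$, and has $\mom\cdot\preceq2\mS_j$. So Proposition \ref{small} applies to $\delta_3$, to $\delta_4$, and to $\delta_\pB+g_\pB'''$, which is a sum of two conditionally independent differences. Also $H(\delta_\pB|\theta)\le H(\delta_\pB+g_\pB'''|\theta)$. Since $\rho_\pB+\rho_3+\rho_4=R_{34}$, we obtain
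\begin{equation}\label{doubling}
H(\delta|\theta)\le k(R_{34}+3N)+3,\qquad H(\mu|\theta)\ge kR_{34}.
\end{equation}

\subsubsection{Compression overhead}
Given $(s_1,s_2)$, the signal $y_\rl$ is a function of $(\nu,e)$, and $\hat y_\pA$ is a function of $(\delta,e+w_\pA)$. Given $\theta$, the variables $\mu$, $w_\pA$ and $(\nu,e,s_1,s_2)$ are independent. Hence
\begin{align}
I(y_\rl;\hat y_\pA|s_1,s_2,\theta)&\le I(\nu,e;\ \delta,e+w_\pA\,|\,s_1,s_2,\theta)\nonumber\\
&\le H(\delta|\theta)-H(\mu|\theta)+h(e+w_\pA)-h(w_\pA)\nonumber\\
&\le kN\big(3+\tfrac12\log\tfrac{45}{18}\big)+3 .\label{cost}
\end{align}

\subsubsection{Useful information}
Let $w$ be a new Gaussian block of covariance $18\mI$, and put
\[
u=s_1+s_2+\delta_\pB+\delta_3+\delta_4+w .
\]
Since $\mom{u-\hat y_\pA}\preceq(18+18+27)\mI$,
\begin{equation}\label{swap}
I(s_1;u|s_2,\theta)-I(s_1;\hat y_\pA|s_2,\theta)\le I(s_1;u|\hat y_\pA,s_2,\theta)\le h(u-\hat y_\pA)-h(w)\le\tfrac{kN}2\log\tfrac{63}{18}.
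\end{equation}
By (\ref{doubling}),
\begin{equation}\label{upper}
h(u|s_1,s_2,\theta)\le h(w)+k(R_{34}+3N)+3 .
\end{equation}
In the other direction, conditioning on $\nu$ gives $h(u|s_2,\theta)\ge h(y|\theta)$, where
\[
y=g_\pA+g_1-g_\pB''-g_3''-g_4''+w .
\]
Call the five layer signals in this sum $a_j$, $j\in\cJ$. They are independent Gaussian blocks, independent of the lattices, and their cosets are those listed in $\theta$. Proposition \ref{coset} and (\ref{vol}) give
\begin{align*}
h(y|\theta)&=h(y)+h\big(([a_j])\,\big|\,y\big)-h\big(([a_j])\big)\\
&\ge\min_{\cU\subseteq\cJ}\Big\{h(y)+h(a_\cU|y)-\sum_{j\in\cU}\log V_j\Big\}-O(\sqrt k)\\
&=\min_{\cU\subseteq\cJ}\Big\{h(y|a_\cU)+k\sum_{j\in\cU}\rho_j\Big\}-O(\sqrt k).
\end{align*}
By (\ref{layer}) applied to $\cJ\setminus\cU$,
\[
h(y|a_\cU)-h(w)=\frac k2\log\det\Big(\mI+\frac1{18}\sum_{j\in\cJ\setminus\cU}\mS_j\Big)
\ge k\Big(\sum_{j\in\cJ\setminus\cU}\rho_j-2N-\frac N2\log18\Big).
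\]
As $\sum_{j\in\cJ}\rho_j=R_1+R_{34}$, it follows that
\[
h(u|s_2,\theta)\ge h(w)+k\big(R_1+R_{34}-2N-\tfrac N2\log18\big)-O(\sqrt k).
\]
Subtracting (\ref{upper}) and using (\ref{swap}), we conclude that
\begin{equation}\label{up}
I(s_1;\hat y_\pA|s_2,\theta)\ge k\big(R_1-5N-\tfrac N2\log63\big)-O(\sqrt k).
\end{equation}

\subsection{Achievability for the Relay-to-User Link}

For $j\in\{\pA,1\}$, let $\zeta_j'$ be a new Gaussian block of covariance $\mT_j^{-1}$, and let $f_j=[\xi_\pA+\zeta_j']$ modulo $\Gamma_j$. By data processing,
\begin{equation}\label{dp}
I(\xi_\pA;y_1|\eta)\ge h(f_\pA,f_1|\eta)-h(f_\pA,f_1|y_1,\eta).
\end{equation}

Consider the first term. The five cosets $f_\pA,f_1,c_\pB,c_3,c_4$ come from five noisy observations $a_j$, $j\in\cJ$, of $\xi_\pA$. By (\ref{layer}) and (\ref{vol2}), every $\cU\subseteq\cJ$ satisfies
\[
h(a_\cU)=\sum_{j\in\cU}h(\zeta_j)+\frac k2\log\det\Big(\mI+\sum_{j\in\cU}\mT_j\Big)\ge\sum_{j\in\cU}\log V_j'-2kN .
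\]
By Proposition \ref{coset}, the five cosets have joint entropy at least $\sum_{j\in\cJ}\log V_j'-2kN-O(\sqrt k)$. Given the lattices, they are independent of $(c_\pA,c_1,c_2)$. Using $h(c_j)\le\log V_j'$ for $j=\pB,3,4$ and $\tau_\pA+\tau_1=r_1$, we get
\begin{equation}\label{d1}
h(f_\pA,f_1|\eta)\ge h(\zeta_\pA)+h(\zeta_1)+k(r_1-2N)-O(\sqrt k).
\end{equation}

For the second term, let $\hat\xi$ be the linear least-squares estimate of $\xi_\pA+\xi_\pB$ from $y_1$. Its error $\varepsilon$ is a Gaussian block of covariance $2\mT_1^{-1}\preceq4\mT_\pA^{-1}$, independent of $\zeta_j$ and $\zeta_j'$. Modulo $\Gamma_j$,
\[
f_j+c_j-[\hat\xi]=[\varepsilon+\zeta_j+\zeta_j'],\qquad j\in\{\pA,1\}.
\]
The vector on the right has covariance at most $6\mT_\pA^{-1}$ for $j=\pA$, and $4\mT_1^{-1}$ for $j=1$. Therefore
\[
h(f_\pA,f_1|y_1,\eta)\le h(\zeta_\pA)+h(\zeta_1)+\tfrac{kN}2\log24 .
\]
With (\ref{dp}) and (\ref{d1}), this gives
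\begin{equation}\label{down}
I(\xi_\pA;y_1|\eta)\ge k\big(r_1-2N-\tfrac N2\log24\big)-O(\sqrt k).
\end{equation}

Finally, $5+\frac12\log63<7.99$, $\ 2+\frac12\log24<4.3$, and $3+\frac12\log\frac{45}{18}<3.67$. Recall that $r_{\bar i}=R_i$. For large $k$, (\ref{cost}), (\ref{up}) and (\ref{down}) show that the two terms in (\ref{rates}) exceed $k(R_i-7.99N)$ and $k(R_i-7.97N)$, respectively. Proposition \ref{inner} now proves Theorem \ref{main}. \hfill$\blacksquare$

For Corollary \ref{bc}, draw the two codebooks from the laws of $\xi_\pA$ and $\xi_\pB$ given $\eta$, and let each receiver treat the other codeword as noise. The rates follow from (\ref{down}). The converse is the downlink part of Appendix A.

\section{Proof of Theorem \ref{three}}

Let $\Pi_i=\mathbf h_i\mathbf h_i^\top$ be the projection onto $\mathbf h_i$. Partners have orthogonal channels, so $\Pi_i+\Pi_{\bar i}=\mI$.

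\subsection{Achievability for Almost Every Angle}

Let $P=M^4$ with $M$ an integer. Identify $\mathbb R^2$ with $\mathbb C$, and choose a unit vector $v=e^{\mathrm i\psi}$. User $i$ sends $Ma_i\mathbf h_i^\top v$, with $a_i$ uniform on $\{1,\dots,M\}$. Then
\[
y_\rl=M\sum_{i=1}^6a_i\Pi_iv+z_\rl .
\]
Given $(a_1,a_2)$, the noiseless signal is determined by $a_3-a_4$, $a_5-a_6$ and $a_4+a_6$. The same argument applies to each pair, so
\begin{equation}\label{t1}
h(y_\rl|a_i,a_{\bar i})\le3\log M+O(1).
\end{equation}

To bound $h(y_\rl|a_{\bar i})$ from below, condition also on one symbol of another pair, which leaves four symbols free. Let $\Delta_j$ be the difference between two conditionally independent draws of $a_j$. Each value of $(\Delta_j)$ has probability at most $M^{-4}$. The conditional density $p$ of $y_\rl$ satisfies
\[
\int p^2=\frac1{4\pi}\,\mathrm E\exp\Big(-\frac{M^2}4\Big|\sum_j\Delta_j\Pi_jv\Big|^2\Big).
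\]
The projection at angle $\vartheta$ sends $v$ to $(v+e^{2\mathrm i\vartheta}\bar v)/2$. By (\ref{angles}),
\[
2\sum_j\Delta_j\Pi_jv=\bar v\,\big(be^{2\mathrm i\psi}+b'e^{2\mathrm i\phi}+\gamma\big),
\]
where $b=\sum_j\Delta_j$, $b'=\Delta_5-\Delta_6$ and $\gamma=\Delta_1-\Delta_2+\mathrm i(\Delta_3-\Delta_4)$. The triple $(b,b',\gamma)$ determines the four free differences. Differential entropy is at least $-\log\int p^2$, so (\ref{t1}) gives, for every $i$,
\begin{equation}\label{t2}
I(a_i;y_\rl|a_{\bar i})\ge\log M-\log Z_M-O(1),
\end{equation}
where
\[
Z_M=\sum_{|b|,|b'|\le4M}\ \sum_{\gamma\in\mathbb Z[\mathrm i]}\exp\Big(-\frac{M^2}{16}\big|be^{2\mathrm i\psi}+b'e^{2\mathrm i\phi}+\gamma\big|^2\Big).
\]
Apply Poisson summation in $\gamma$, and average over independent uniform $\phi$ and $\psi$. With $J_0$ the Bessel function,
\[
\mathrm EZ_M=\frac{16\pi}{M^2}\sum_{\ell\in\mathbb Z^2}e^{-16\pi^2|\ell|^2/M^2}\Big(\sum_{|b|\le4M}J_0(2\pi|\ell|b)\Big)^2 .
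\]
The square equals $(8M+1)^2$ for $\ell=0$. For $\ell\ne0$ it is $O(1+M/|\ell|)$, because $|J_0(x)|\le|x|^{-1/2}$. Hence $\mathrm EZ_M=O(1)$. By Fatou's lemma, for almost every $\phi$ there are arbitrarily large $M$, and angles $\psi$ depending on $M$, for which $Z_M$ stays bounded.

The relay rounds $y_\rl$ down to $\mathbb Z^2$. This reduces the left side of (\ref{t2}) by at most $H(\lfloor y_\rl\rfloor\,|\,a_1,\dots,a_6)-h(z_\rl)=O(1)$. The rounded signal has entropy at most $\log P+O(1)$. The relay can therefore multicast it over the downlink, whose capacity exceeds $\frac32\log P$. Random codes then give every user the rate $\frac14\log P-O(1)$, so $d(\phi)\ge\frac12$.

\subsection{Converse for Rational Slopes}

Let $\tan\phi$ be rational, and suppose that $d(\phi)\ge\frac12$. Write $\mathbf h_i=\kappa_i\tilde{\mathbf h}_i$ with $\tilde{\mathbf h}_i\in\mathbb Z^2$. For a block code, define the independent, finitely supported integer sequences $X_i=\tilde{\mathbf h}_i\lfloor\kappa_ix_i\rfloor$. Let $Y_l$ be the sum of the two $X_i$ of pair $l$, and let $Y=Y_\pA+Y_\pB+Y_\pC$. The matrix $\mom{y_\rl-Y}$ is bounded independently of $P$. By Fano's inequality,
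\begin{align*}
nR_1-o(n)\le I(m_1;y_\rl|m_2)&\le I(m_1;Y|m_2)+h(y_\rl-Y)-h(z_\rl)\\
&\le H(X_1+Y_\pB+Y_\pC)-H(Y_\pB+Y_\pC)+O(n),
\end{align*}
and similarly for the other users. Also $H(Y)\le n\log P+O(n)$.

Take a sequence of powers $P\to\infty$, and for each a sufficiently long code of rate at least $(\frac14-o(1))\log P$. Measure entropy in units of $\frac n4\log P$, and let $\approx$ and $\lesssim$ hide terms that tend to zero. We use two inequalities for independent discrete variables \cite{Madiman,Tao}:
\begin{align}
H(X+U+W)+H(U)&\le H(X+U)+H(U+W),\label{sub}\\
H(X-W)+H(U)&\le H(X+U)+H(U+W).\label{ruzsa}
\end{align}
Let user $i$ belong to pair $l$, and let $l',l''$ be the other pairs. By (\ref{sub}),
\[
1\lesssim H(X_i+Y_{l'}+Y_{l''})-H(Y_{l'}+Y_{l''})\le H(X_i+Y_{l'})-H(Y_{l'})\le H(X_i).
\]
Orthogonality gives $H(Y_l)=H(X_i)+H(X_{\bar i})\gtrsim2$. Adding an independent summand cannot lower entropy, and $H(Y)\lesssim4$. So all these bounds are tight:
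\begin{equation}\label{tight}
\begin{gathered}
H(X_i)\approx1,\qquad H(Y_l)\approx2,\qquad H(X_i+Y_{l'})\approx H(Y_l+Y_{l'})\approx3,\\
H(X_i+Y_{l'}+Y_{l''})\approx H(Y)\approx4 .
\end{gathered}
\end{equation}

Write $X\prec W$ if $H(X+W)\approx H(W)$, or equivalently $I(X;X+W)\approx0$, for independent versions of $X$ and $W$. This relation obeys four rules.
\begin{enumerate}[(a)]
\item \emph{If $X\prec W$ and $U$ is independent of $W$, then $X\prec W+U$.} This follows from (\ref{sub}).
\item \emph{If $W\prec W$, then the variables $X\prec W$ are closed under fixed integer combinations, however they are coupled.} Let $W_1,W_2$ be independent copies of $W$, and let $X,X'\prec W$. Then
\[
I(X,X';X+X'+W_1+W_2)\le I(X;X+W_1)+I(X';X'+W_2)\approx0 .
\]
So $H(X+X'+W_1)\lesssim H(W_1+W_2)\approx H(W)$. Also $-X\prec W$, by (\ref{ruzsa}) with $U=W_2$.
\item \emph{If $X\prec Y_l$ and user $i$ is in pair $l$, then $\Pi_iX\prec X_i$.} This is data processing, since $\Pi_iY_l=X_i$.
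\item \emph{If $X\prec Y_l+Y_{l'}$ and $X\prec Y_l+Y_{l''}$, then $X\prec Y_l$.} Indeed, (\ref{sub}) with middle summand $X+Y_l$ gives $H(X+Y_l)\lesssim3+3-4=2$.
\end{enumerate}

By (\ref{tight}), $X_i\prec X_{\bar i}+Y_{l'}$, and so $X_i\prec Y_l+Y_{l'}$ by (a). Adding independent summands one at a time, (a) gives $Y_l\prec Y_l+Y_{l'}$ and $Y_l+Y_{l'}\prec Y_l+Y_{l'}$. Rule (d) then gives $Y_l\prec Y_l$. Thus (b) applies to each $Y_l$ and to $W=Y_\pA+Y_\pB$.

Let $(Y_\pA',Y_\pB')$ be a conditionally independent copy of $(Y_\pA,Y_\pB)$ given $W$, and put
\[
D=Y_\pA-Y_\pA'=Y_\pB'-Y_\pB .
\]
Then
\begin{equation}\label{HD}
H(D)\ge H(Y_\pA|W)=H(Y_\pA)+H(Y_\pB)-H(W)\approx1 .
\end{equation}
By (b), $D\prec Y_\pA$ and $D\prec Y_\pB$. By (a) and (d), $D\prec Y_\pC$. By (c) and (a), $\Pi_jD\prec W$ for $j=1,2,3$.

We now use rationality. The matrices $\Pi_1,\Pi_2,\Pi_3$ form a basis of the rational symmetric $2\times2$ matrices. So for $i\in\{5,6\}$ there is an integer $b\ge1$ such that $b\Pi_i$ is an integer combination of them. By (b), the variable $U=b\Pi_iD$ satisfies $U\prec W$. Also $bD\prec Y_\pC$ by (b), so $U\prec X_i$ by (c). With independent versions, (\ref{sub}) and (\ref{tight}) give
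\[
H(U)\le H(U+W)+H(U+X_i)-H(U+W+X_i)\lesssim3+1-4=0 .
\]
Hence $H(D)\le H(\Pi_5D)+H(\Pi_6D)\approx0$, which contradicts (\ref{HD}). Therefore $d(\phi)<\frac12$.

\subsection{Nonexistence of a Semialgebraic Formula}

Suppose that $F$ exists. We use standard facts about semialgebraic functions \cite{BCR}. For each $t$, we have $F(t,P)\sim c(t)P^{r(t)}$ as $P\to\infty$, with $c(t)>0$ and $r(t)$ rational. Hence $d(\phi)=2r(\tan\phi)$.

Also, $F$ satisfies a nonzero polynomial equation $p(t,P,F)=0$. For all but finitely many $t$, the polynomial $p(t,\cdot,\cdot)$ is nonzero, and two of its monomials must grow at the same order along $F$. This confines $r(t)$ to a finite set. Each level set of $r$ is semialgebraic, hence a finite union of points and intervals. So $d$ is constant on some interval, which contradicts the two preceding subsections. \hfill$\blacksquare$

\section{Conclusion}

We determined the capacity region of the two-pair MIMO TWRC to within 8 bits per user per relay antenna, uniformly over all channels. Up to this gap, the region is the intersection of an uplink region and a downlink region of the same form, adaptation does not help, and the relay need not decode. For three pairs with block codes, no formula of this type exists. The best constant for two pairs, and the effect of adaptation for three, remain open.

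\appendices

\section{Proof of Proposition \ref{outer}}

Take adaptive codes with vanishing error probability, and put $\mQ_i=\mom{x_i}$ and $\mQ_\rl=\mom{x_\rl}$. We prove (\ref{poly}) on both links up to $o(1)$, with bounded nonnegative auxiliary rates. Passing to a convergent subsequence then removes the $o(1)$.

The upper limits on the auxiliary rates can be imposed afterwards. If $R_\pA>\min(R_1,R_2)$, lower it to this minimum. Then $R_{12}=\max(R_1,R_2)$, and inequality $(12,\beta)$ follows from $(1,\beta)$ and $(2,\beta)$. The same holds for $R_\pB$ and on the downlink. Throughout, we use that the noises at time $t$ are independent of the inputs at time $t$.

\subsection{User-to-Relay Link}

Condition all information quantities on the downlink noise sequences. Then $v_i^{(t)}=\mH_ix_i^{(t)}$ is a function of $m_i$ and the past of $y_\rl$. Fano's inequality gives $H(m_i|y_\rl,m_{\bar i})=o(n)$. Define
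\[
nR_\pA=H(m_2|y_\rl,m_\pB),\qquad nR_\pB=H(m_4|y_\rl,m_\pA).
\]
Then $I(m_\pA;y_\rl|m_\pB)=nR_{12}-o(n)$ and $I(m_\pB;y_\rl|m_\pA)=nR_{34}-o(n)$. Write $m=(m_\pA,m_\pB)$.

First let $\alpha\ne\pA$ and $\beta\ne\pB$, and regard both as sets of users. Let $m_c$ be the messages of the users outside $\alpha\cup\beta$. By symmetry, assume that $\alpha\ne12$. The chain rule gives
\begin{equation}\label{fano}
I(m;y_\rl|m_c)=I(m_\alpha;y_\rl|m_c)+I(m_\beta;y_\rl|m_c,m_\alpha)\ge n(R_\alpha+R_\beta)-o(n).
\end{equation}
Expand the left side over time and subtract the known inputs. At most three inputs remain, so (\ref{maxent}) bounds it by $\frac n2\log\det(3(\mS_\alpha+\mS_\beta))$. This proves (\ref{poly}) in these cases.

For the remaining cases, introduce the genie signals $q_2=v_2+w_2$ and $q_4=v_4+w_4$. Here $w_2$ and $w_4$ are new white Gaussian sequences of covariances $\mS_\pA$ and $\mS_\pB$. Let $\mF_i=\mS_i\mS_{12}^{-1}$ for $i=1,2$. Then $\mF_1+\mF_2=\mI$ and $\mF_1\mS_2=\mF_2\mS_1=\mS_\pA/2$. The sequence
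\[
q_2-\mF_2(y_\rl-v_3-v_4)=w_2+\mF_1v_2-\mF_2(v_1+z_\rl)
\]
has $\mom\cdot\preceq\mS_\pA+2\mF_1\mS_2\mF_1^\top+2\mF_2\mS_1\mF_2^\top=2\mS_\pA$. Hence $I(m_2;q_2|y_\rl,m_\pB)\le nN/2$. Given $(y_\rl,m_\pB)$, the signal $q_4$ adds only independent noise. Therefore
\begin{equation}\label{genie}
I(m_2;y_\rl,q_2,q_4|m_\pB)\le n(R_2-R_\pA+N/2),
\end{equation}
and the symmetric bound holds for $m_4$.

We treat the following two settings together.
\begin{itemize}
\item For inequality $(\pA,\beta)$ with $\beta\ne\pB$, let $\cJ=\{2\}$ and $\cK=\{1\}$, and let $m_c$ be the messages of pair B outside $\beta$.
\item For inequality $(\pA,\pB)$, let $\cJ=\{2,4\}$ and $\cK=\{1,3\}$, and let $\beta$ and $m_c$ be empty.
\end{itemize}
Put $\omega=(q_\cJ,y_\rl)$, and let $E_t$ consist of $m_c$ and the values of $\omega$ before time $t$. Then
\[
I(m;\omega|m_\cK,m_c)=\sum_tI(m;q_\cJ^{(t)}|m_\cK,E_t)+\sum_tI(m;y_\rl^{(t)}|q_\cJ^{(t)},m_\cK,E_t).
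\]
Since $(m_\cJ,E_t)$ determines $v_\cJ^{(t)}$, the $t$-th term of the first sum is at most
\[
h(q_\cJ^{(t)}|E_t)-h(w_\cJ^{(t)})=I(m_\cJ;q_\cJ^{(t)}|E_t)\le I(m_\cJ;\omega^{(t)}|E_t).
\]
In the second sum, subtract the genie signals and the known inputs from $y_\rl^{(t)}$. This leaves the $t$-th term of
\[
\tilde z=z_\rl+\sum_{i\in\beta}v_i-\sum_{i\in\cJ}w_i .
\]
Using (\ref{fano}) and (\ref{maxent}), we obtain
\begin{equation}\label{balance}
n\Big(\sum_{i\in\cJ}R_i+R_\beta\Big)-o(n)\le I(m;\omega|m_\cK,m_c)\le I(m_\cJ;\omega|m_c)+\frac n2\log\det\mom{\tilde z} .
\end{equation}

In the first setting, $I(m_2;\omega|m_c)\le I(m_2;\omega|m_\pB)$ because the messages are independent, and $\mom{\tilde z}\preceq2(\mS_\pA+\mS_\beta)$. So (\ref{genie}) and (\ref{balance}) give
\[
R_\pA+R_\beta\le\tfrac12\log\det(\mS_\pA+\mS_\beta)+N+o(1).
\]
The inequalities $(\alpha,\pB)$ with $\alpha\ne\pA$ are symmetric.

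In the second setting, $I(m_2,m_4;\omega)\le I(m_2;\omega|m_\pB)+I(m_4;\omega|m_\pA)$ and $\mom{\tilde z}\preceq2(\mS_\pA+\mS_\pB)$. So
\[
R_\pA+R_\pB\le\tfrac12\log\det(\mS_\pA+\mS_\pB)+\tfrac32N+o(1).
\]
This proves (\ref{obu}).

\subsection{Relay-to-User Link}

We no longer condition on the downlink noises. The argument allows the relay to know all messages and all past outputs. Write $x_\rl=\mQ_\rl^{1/2}\xi$ with $\mom\xi\preceq\mI$. Add two virtual receivers
\[
y_l=(\mT_l-\mI)^{1/2}\xi+z_l,\qquad l\in\{\pA,\pB\},
\]
with new standard Gaussian noises. For $\cU\subseteq\cL$, define
\[
a(\cU)=\frac12\log\det\Big(\mI+\sum_{j\in\cU}(\mT_j-\mI)\Big),\qquad
\bar h(\cU|\cdot)=\frac{h(y_\cU|\cdot)-h(z_\cU)}n,\qquad b(\cU)=\bar h(\cU|m_\pA).
\]
For disjoint $\cU$ and $\cU'$,
\begin{equation}\label{lin}
\bar h(\cU'|y_\cU)\le a(\cU\cup\cU')-a(\cU).
\end{equation}
To see this, subtract from $y_{\cU'}$ the linear estimate from $y_\cU$ that would be optimal for a standard Gaussian $\xi$, and apply (\ref{maxent}).

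By Fano's inequality, $nr_i\le I(m_l;y_i)+o(n)$ for user $i$ in pair $l$. Define $nr_l=I(m_l;y_l)$ for $l\in\{\pA,\pB\}$. Regarding $\alpha$ and $\beta$ as subsets of $\cL$, we claim that
\begin{equation}\label{claim}
r_\alpha\le a(\alpha)-b(\alpha)+2N+o(1),\qquad\alpha\in\{0,\pA,1,2,12\}.
\end{equation}
For $\alpha\ne12$, this follows from (\ref{lin}) with $\cU$ empty. For $\alpha=12$, submodularity of entropy gives
\[
b(1,\pA)+b(2,\pA)\ge b(1,2,\pA)+b(\pA)\ge b(1,2)+b(\pA),
\]
where the last step holds because $z_\pA$ is independent of $(\xi,y_1,y_2,m_\pA)$. Also $b(i,\pA)\le b(i)+\bar h(\pA|y_i)$. Therefore
\begin{align*}
r_{12}-o(1)&\le\bar h(1)+\bar h(2)-\bar h(\pA)-b(1)-b(2)+b(\pA)\\
&\le\bar h(1,\pA)+\bar h(2|y_\pA)-b(1,2)\\
&\le a(1,\pA)+a(2,\pA)-a(\pA)-b(1,2).
\end{align*}
By (\ref{harm}), $a(i,\pA)\le a(i)+\frac N2\log3$, and $a(1)+a(2)-a(\pA)=\frac12\log\det(\mT_{12}/2)\le a(1,2)$. Since $\log3<2$, the claim follows.

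Now let $\beta\ne34$. The chain rule over time gives $h(y_\cU|m_\pA,m_\pB)\ge h(z_\cU)$ for every $\cU$. With (\ref{lin}), this yields
\[
r_\beta-o(1)\le\tfrac1nI(m_\pB;y_{\alpha\cup\beta}|m_\pA)\le b(\alpha\cup\beta)\le b(\alpha)+a(\alpha\cup\beta)-a(\alpha).
\]
Adding (\ref{claim}) gives $r_\alpha+r_\beta\le a(\alpha\cup\beta)+2N+o(1)$. For $(\alpha,\beta)\ne(0,0)$, we have $a(\alpha\cup\beta)\le\frac12\log\det(\mT_\alpha+\mT_\beta)$. The cases $\beta=34$, $\alpha\ne12$ follow by exchanging the pairs. This proves (\ref{obd}). \hfill$\blacksquare$

\section{Proof of Proposition \ref{inner}}

Treat $k$ channel uses as one symbol, and code over $L$ symbols. Let $\imath$ denote information density summed over these symbols, and fix $\epsilon>0$. All mutual informations below are finite, because each output has a finite second moment and contains independent Gaussian noise.

\emph{Codebooks:} Draw $L$ independent copies of $(\theta,\eta)$ and reveal them to all nodes. Given these copies, draw all codewords independently, symbol by symbol. The words $s_i(m_i)$ follow the law of $s_i$ given $\theta$. For each pair $l$ and each index
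\[
j\le M_l=\big\lceil2^{L(I(y_\rl;\hat y_l|\theta)+\epsilon)}\big\rceil,
\]
draw $\hat y_l(j)$ from the law of $\hat y_l$ given $\theta$, and $\xi_l(j)$ from the law of $\xi_l$ given $\eta$.

\emph{Encoding:} The users apply (\ref{xi}). The relay picks $j_l$ with probability proportional to $2^{\imath(y_\rl;\hat y_l(j)|\theta)}$, and applies (\ref{xr}) to $\xi_\pA(j_\pA)$ and $\xi_\pB(j_\pB)$.

Given $(\theta,y_\rl)$, each of these weights has mean one. As in \cite{YAG}, Jensen's inequality shows that the chosen word has density at least $M_l/(M_l+2^{\imath(y_\rl;\hat y_l|\theta)})$ relative to the test channel (\ref{test}). Under the test channel, this ratio tends to one in probability. Hence the law of $(\theta,s_1,s_2,y_\rl,\hat y_\pA(j_\pA))$ is within $o(1)$ in total variation of the intended product law. The indices are independent of $\eta$ and the downlink codebooks, so $(\eta,\xi_\pA(j_\pA),y_2)$ has exactly the intended product law.

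\emph{Decoding:} Put
\[
I_1=I(s_1;\hat y_\pA,s_2|\theta),\qquad I_2=I(s_1,s_2;\hat y_\pA|\theta),\qquad I_3=I(\xi_\pA;y_2|\eta).
\]
User 2 accepts a message $m_1$ if, for some $j$, the three corresponding information densities, evaluated at $s_1(m_1)$, $\hat y_\pA(j)$ and $\xi_\pA(j)$, are at least $L(I_1-\epsilon)$, $L(I_2-\epsilon)$ and $L(I_3-\epsilon)$. The true message is accepted with probability tending to one.

Conditionally independent arguments pass a threshold $\gamma$ with probability at most $2^{-\gamma}$. So a wrong message with $j=j_\pA$ passes the first test with probability at most $2^{-L(I_1-\epsilon)}$. A wrong message with a fixed index $j$ passes the second test with probability at most $2^{-L(I_2-\epsilon)}$. Given all uplink variables and $j\ne j_\pA$, it passes the third with probability at most $2^{-L(I_3-\epsilon)}$. By the union bound, the error probability vanishes for small $\epsilon$ if
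\[
kR_1'<I_1,\qquad kR_1'+I(y_\rl;\hat y_\pA|\theta)<I_2+I_3 .
\]
These are the conditions (\ref{rates}), because $s_1$ and $s_2$ are independent given $\theta$, and $(s_1,s_2)\to(y_\rl,\theta)\to\hat y_\pA$ is a Markov chain. The other users decode in the same way. A message of rate zero needs no decoding.

Finally, append a small fraction of silent symbols, which the strict inequalities allow. By the law of large numbers, all transmitted blocks then meet their power constraints with probability tending to one. A node whose block would violate its constraint stays silent. Fixing a good realization of the codebooks and all other randomness gives a deterministic block code. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Zhang} S. Zhang, S. C. Liew, and P. P. Lam, ``Hot topic: Physical-layer network coding,'' in \emph{Proc. ACM MobiCom}, 2006.
\bibitem{Nam} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Capacity of the Gaussian two-way relay channel to within $\frac12$ bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
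\bibitem{Lim} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Sezgin} A. Sezgin, A. S. Avestimehr, M. A. Khajehnejad, and B. Hassibi, ``Divide-and-conquer: Approaching the capacity of the two-pair bidirectional Gaussian relay network,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{Yuan} X. Yuan, H. Xin, S.-C. Liew, and Y. Li, ``Capacity of the Gaussian two-pair two-way relay channel to within $\frac12$ bit,'' arXiv:1704.04641, 2017.
\bibitem{Wang} R. Wang and X. Yuan, ``An overview on multiway relay communications: Fundamental issues, recent advances, and new challenges,'' arXiv:2010.04407, 2020.
\bibitem{Xin} H. Xin, X. Yuan, and S.-C. Liew, ``Multi-pair MIMO two-way relaying: A principal-angle perspective,'' \emph{IEEE Trans. Signal Process.}, 2016.
\bibitem{Liu} K. Liu, M. Tao, and X. Yuan, ``Optimal DoF region for the asymmetric two-pair MIMO two-way relay channel,'' arXiv:1605.01184, 2016.
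\bibitem{KV} S. Karmakar and M. K. Varanasi, ``The capacity region of the MIMO interference channel and its reciprocity to within a constant gap,'' arXiv:1102.0267, 2011.
\bibitem{WSK} H. Weingarten, S. Shamai, and G. Kramer, ``On the compound MIMO broadcast channel,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2007.
\bibitem{Gou} T. Gou, S. A. Jafar, and C. Wang, ``On the degrees of freedom of finite state compound wireless networks,'' arXiv:0909.4177, 2009.
\bibitem{HW} A. P. Hekstra and F. M. J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, 1989.
\bibitem{CDL} A. Campello, D. Dadush, and C. Ling, ``AWGN-goodness is enough: Capacity-achieving lattice codes based on dithered probabilistic shaping,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{OSRB} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
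\bibitem{EO} R. H. Etkin and E. Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{Motahari} A. S. Motahari, S. Oveis-Gharan, M.-A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{Sun} H. Sun, ``Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio,'' arXiv:2610.42023, 2026.
\bibitem{Siegel} C. L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol. 46, 1945.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{Madiman} M. Madiman, ``On the entropy of sums,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2008.
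\bibitem{Tao} T. Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol. 19, 2010.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.
\end{thebibliography}

\end{document}
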